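\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{A Short Proof of the Splitting Theorem\\ for K\"ahler--Ricci Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
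\maketitle

\begin{abstract}
We give a short proof of the theorem of Xu and Zhang that a complete K\"ahler--Ricci shrinker with nonnegative Ricci curvature is the product of a Gaussian shrinker and a compact one. A single divergence identity shows that the limit of the rescaled soliton potentials is smooth, that its gradient is holomorphic, and that its Hessian is a projection. A scaling argument then shows that this projection is parallel.
\end{abstract}

\tableofcontents

\section{Introduction}

Shrinking solitons are self-similar solutions of Hamilton's Ricci flow \cite{Ham82,Ham88} and serve as models for its singularities. Up to scale, a Ricci shrinker is a complete Riemannian manifold $(X,g)$ carrying a function $f$ with
\[
 \Ric+\Hess f=g.
\]
When $g$ is K\"ahler, the field $\nabla f$ is real holomorphic and one speaks of a K\"ahler--Ricci shrinker. The simplest example is the Gaussian shrinker, flat $\C^k$ with $f=|z|^2/2$.

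Positive curvature is expected to be very restrictive for shrinkers, as in the following question; see \cite{CKM25}.

\begin{question}\label{que}
Does $\Ric>0$ force a complete Ricci shrinker to be compact?
\end{question}

In the Riemannian case, Munteanu--Wang \cite{MW17} showed that it does if the sectional curvature is also nonnegative, extending a three-dimensional result of Perelman \cite{Per03}. In the K\"ahler case, Ni \cite{Ni05} treated nonnegative bisectional curvature, and Zhang \cite{Zha19} and Li--Ni \cite{LN20} treated nonnegative orthogonal bisectional curvature. Xu--Zhang recently removed these additional hypotheses from the K\"ahler case.

\begin{theorem}[{\cite[Theorem 1.2]{XZ26}}]\label{main}
A complete K\"ahler--Ricci shrinker $(X^n,g,J,f)$ with $\Ric\ge0$ is holomorphically isometric to a product $\C^k\times N^{n-k}$, $0\le k\le n$, of the Gaussian shrinker and a compact K\"ahler--Ricci shrinker with nonnegative Ricci curvature.
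\end{theorem}

The purpose of this note is to simplify the proof. We know of two earlier proofs. Both study the function
\[
 G=\lim_{s\to\infty}e^{-2s}f\circ\Phi_s ,
\]
where $\Phi_s$ is the flow of $\nabla f$. At the outset its complex Hessian $P$ is only a bounded measurable tensor. Xu--Zhang show that $P$ is a smooth projection by means of a fibre-volume identity, which rests on the Fano fibration of Sun--Zhang \cite{SZ24}, Berndtsson's positivity theorem \cite{Ber09} and a Schwarz estimate of Li--Zhang \cite{LZ26}. Shi--Xu \cite{SX26} replace that identity by an argument with the divergence-free tensor $e^{-f}\Ric$. As outlined in their introduction, they prove a weighted identity at finite time, pass to the limit, and pull the result back along the flow to show that $P$ is a smooth projection into $\ker\Ric$. The Bochner formula identifies the full Hessian of $G$, and the splitting comes from local product charts constructed with the flow of $\nabla G$.

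We keep the function $G$ and the tensor $e^{-f}\Ric$, but take from them only the first-order equations $\Ric(\nabla G)=0$ and $|\nabla G|^2=2G$. Our main observation is that these make the vector field
\[
 Y=\nabla G+\nabla_{J\nabla G}J\nabla G
\]
tangent to the compact level sets of $f$, while
\[
 \Div Y=|\Hess G-P|^2+\tr(P-P^2).
\]
Both terms are nonnegative, so both vanish. This one step gives the projection property, the full Hessian and the smoothness of $G$. It needs no information on the rank of $P$ or on its behaviour along the flow. The second simplification is that no product charts have to be built: the scaling of two second fundamental forms shows directly that $P$ is parallel.

Since $\Ric$ vanishes along the factor $\C^k$, the theorem answers Question~\ref{que} in the K\"ahler case.

\begin{corollary}[{\cite[Corollary 1.3]{XZ26}}]
A complete K\"ahler--Ricci shrinker whose Ricci curvature is nonnegative everywhere and positive at one point is compact.
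\end{corollary}

The paper \cite{XZ26} also contains an independent theorem on singular shrinkers on Fano cones, which is not discussed here.

\paragraph*{Attribution.}
The construction in Lemma~\ref{limit} is that of \cite{XZ26}, and is proved again below. The idea of applying $e^{-f}\Ric$ to this problem appears in \cite{SX26}, as does the use of the flow of $\nabla G$. The first half of Lemma~\ref{eikonal} is their argument for Busemann functions \cite[Section~2.2]{SX26}, applied to $G$. No novelty is claimed for Lemma~\ref{nonzero}, which combines two familiar facts about the scalar curvature; compare \cite{Ni05,CZ10,MW17}. Lemma~\ref{yano} is a case of Yano's formula \cite{Yan52}, Lemma~\ref{split} is in the spirit of Petersen--Wylie \cite{PW09}, and the final covering argument is Kobayashi's \cite{Kob61}. The contribution of this note is the proof of Proposition~\ref{key} and the scaling proof of Lemma~\ref{split}.

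\paragraph*{Use of AI.}
This note was written by an AI system.

\section{Preliminaries}

Manifolds are connected, and $n$ denotes the complex dimension. We identify symmetric two-tensors with self-adjoint endomorphisms, write $\omega=g(J\cdot,\cdot)$, and integrate with respect to the Riemannian volume.

\begin{definition}
A K\"ahler--Ricci shrinker $(X,g,J,f)$ consists of a complete K\"ahler manifold and a smooth function $f$ such that $V:=\nabla f$ is real holomorphic and
\begin{equation}\label{soliton}
 \Ric+\Hess f=g,\qquad\text{equivalently}\qquad \Ric(\omega)+\D f=\omega .
\end{equation}
\end{definition}

We always normalize $f$ as in the next lemma, where $R$ is the scalar curvature.

\begin{lemma}\label{iden}
Let $(X,g,J,f)$ be a K\"ahler--Ricci shrinker with $\Ric\ge0$. After a constant is added to $f$,
\begin{equation}\label{identities}
\begin{gathered}
 R+|V|^2=2f,\qquad R+\Delta f=2n,\\
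 \nabla R=2\Ric(V),\qquad \Div(e^{-f}\Ric)=0 .
\end{gathered}
\end{equation}
Moreover, $f$ is nonnegative and proper, $f^3e^{-f}$ is integrable, and $V$ is complete.
\end{lemma}

\begin{proof}
The first three identities are standard; see \cite[Section 2]{CZ10}. The fourth follows from the third and $\Div\Ric=\frac12dR$. The first gives $f\ge0$. By \cite[Theorem 1.1]{CZ10}, the potential of any complete shrinker satisfies $f\ge C^{-1}d(o,\cdot)^2-C$ for a point $o$ and a constant $C>0$. Hence $f$ is proper, and $f^3e^{-f}$ is integrable by Bishop's volume comparison. Since $0\le V(f)\le2f$, an integral curve of $V$ stays in a compact set on bounded time intervals.
\end{proof}

The following version of Gaffney's cutoff argument \cite{Gaf54} will be applied twice.

\begin{lemma}\label{stokes}
In the setting of Lemma~\ref{iden}, let $Y$ be a locally integrable vector field whose distributional divergence is a nonnegative locally integrable function. If $\langle Y,V\rangle\in L^1(X)$, then $\Div Y=0$.
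\end{lemma}

\begin{proof}
Take a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Then $\theta(f/j)$ has compact support, and as $j\to\infty$,
\[
 \int_{\{f\le j\}}\Div Y\le\int_X\theta(f/j)\Div Y
 =-\frac1j\int_X\theta'(f/j)\langle Y,V\rangle\longrightarrow0 .\qedhere
\]
\end{proof}

We also use four classical results.
\begin{enumerate}
\item[(A)] If $u\in W^{1,2}_{\loc}$ and $\Delta u\in L^2_{\loc}$, then $u\in W^{2,2}_{\loc}$ \cite[Theorem 8.8]{GT01}.
\item[(B)] A complete noncompact manifold with $\Ric\ge0$ has infinite volume (Calabi and Yau; see \cite{Yau76}).
\item[(C)] On a complete simply connected K\"ahler manifold, a parallel, orthogonal, $J$-invariant splitting of the tangent bundle comes from a decomposition as a K\"ahler product (de Rham; see \cite[IV.6 and IX.8]{KN}).
\item[(D)] A compact K\"ahler manifold with $c_1>0$ has $\chi(\mathcal O)=1$ (Kodaira vanishing). On passing to a finite unramified cover, $\chi(\mathcal O)$ is multiplied by the degree (Hirzebruch--Riemann--Roch). See \cite{Hir66}.
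\end{enumerate}

\section{Shrinkers with nonnegative Ricci curvature}

\subsection{A divergence formula and a splitting criterion}

In this subsection $(X,g,J)$ is any K\"ahler manifold. For a real function $G\in W^{2,2}_{\loc}(X)$ we write
\begin{equation}\label{notation}
 Z=\nabla G,\qquad K=JZ,\qquad \Hess G=P+Q,
\end{equation}
where $P$ commutes and $Q$ anticommutes with $J$. Both are self-adjoint, and
\[
 \D G=g(JP\cdot,\cdot),\qquad \Delta G=\tr P,\qquad \Lie_ZJ=2JQ .
\]
In particular, $Q=0$ is the Cauchy--Riemann equation for $Z$.

\begin{lemma}\label{yano}
In the sense of distributions,
\[
 \Div(Z+\nabla_KK)=|Q|^2+\tr(P-P^2)+\Ric(Z,Z).
\]
\end{lemma}

\begin{proof}
The field $Z+\nabla_KK$ and the right-hand side depend continuously in $L^1_{\loc}$ on $G\in W^{2,2}_{\loc}$, so we may assume that $G$ is smooth. Commuting derivatives in $\nabla_i(K^j\nabla_jK^i)$ gives
\[
 \Div(\nabla_KK)=\tr(\nabla K\circ\nabla K)+K(\Div K)+\Ric(K,K).
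\]
Here $\nabla K=J(P+Q)$ is trace-free, being the product of a skew and a symmetric endomorphism. Its square is $(Q-P)(P+Q)$, which has trace $|Q|^2-\tr P^2$. Finally, $\Ric(K,K)=\Ric(Z,Z)$ and $\Div Z=\tr P$.
\end{proof}

\begin{lemma}\label{split}
Let $X$ be complete and simply connected, and let $G$ be smooth with
\[
 |Z|^2=2G,\qquad Q=0,\qquad P^2=P .
\]
Then $X$ is a K\"ahler product $\C^k\times N$ on which $G(z,y)=|z|^2/2$.
\end{lemma}

\begin{proof}
Since $Z(G)=2G$, the integral curve of $Z$ through $x$ has speed $e^t|Z(x)|$. So the flow $\Psi_t$ of $Z$ is complete, and $\Psi_t(x)$ converges to a zero of $Z$ as $t\to-\infty$.

Put $\alpha=\D G$, $E=\ker P$ and $H=\operatorname{im}P$, and split $g=g_H+g_E$ accordingly. The distributions $E$ and $H$ have constant rank. They are the kernels of the closed forms $\alpha$ and $\omega-\alpha$, so they are integrable. As $Z$ is holomorphic, $\Lie_Z\alpha=\D(Z(G))=2\alpha=\Lie_Z\omega$. Thus $\Psi_t$ multiplies $\alpha$ by $e^{2t}$ and fixes $\omega-\alpha$. It therefore preserves $H$ and $E$, and
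\begin{equation}\label{stretch}
 \Psi_t^*g=e^{2t}g_H+g_E .
\end{equation}

Let $B_H$ and $B_E$ be the second fundamental forms of the leaves. For sections $\xi,\xi'$ of $H$ and $\eta,\eta'$ of $E$,
\begin{align*}
 2g(B_H(\xi,\xi'),\eta)&=-(\Lie_\eta g_H)(\xi,\xi'),\\
 2g(B_E(\eta,\eta'),\xi)&=-(\Lie_\xi g_E)(\eta,\eta').
\end{align*}
If $g_H$ is multiplied by $e^{2t}$, an orthonormal frame of $H$ is multiplied by $e^{-t}$. By these formulas, $|B_H|$ is then unchanged and $|B_E|$ is multiplied by $e^{-t}$. So \eqref{stretch} gives
\begin{equation}\label{scaling}
 |B_H|=|B_H|\circ\Psi_t,\qquad |B_E|=e^t\,|B_E|\circ\Psi_t .
\end{equation}
The field $K$ is Killing because $\nabla K=JP$ is skew. The Killing identity $\nabla_v(\nabla K)=\Rm(v,K)$ shows that $\nabla P=0$ at the zeros of $Z$. Hence $B_H(\xi,\xi')=(\nabla_\xi P)\xi'$ vanishes there too. Letting $t\to-\infty$ in \eqref{scaling}, we obtain $B_H=B_E=0$ everywhere.

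Two orthogonal complementary totally geodesic distributions are parallel. By (C), $X=M\times N$ with $TM=H$ and $TN=E$. Differentiating $|Z|^2=2G$ gives $PZ=Z$, so $G$ is a function on $M$, with Hessian $g_M$. Then $\Psi_t^*g_M=e^{2t}g_M$, and
\[
 |\Rm_M|=e^{2t}\,|\Rm_M|\circ\Psi_t\longrightarrow0\qquad(t\to-\infty).
\]
Thus $M$ is flat, complete and simply connected, so $M=\C^k$. With the origin at a zero of $Z$, we have $G=|z|^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on $(X,g,J,f)$ is a K\"ahler--Ricci shrinker with $\Ric\ge0$, and $\Phi_s$ is the flow of $V$. For $s\ge0$ set
\[
 g_s=e^{-2s}\Phi_s^*g,\qquad \omega_s=e^{-2s}\Phi_s^*\omega,\qquad F_s=e^{-2s}f\circ\Phi_s .
\]
By \eqref{soliton} and \eqref{identities},
\begin{equation}\label{monotone}
 \partial_sg_s=-2e^{-2s}\Phi_s^*\Ric\le0,\qquad
 \partial_sF_s=-e^{-2s}R\circ\Phi_s\le0 .
\end{equation}
So $0<g_s\le g$ and $0\le F_s\le f$, and all three families converge pointwise as $s\to\infty$. We call $G=\lim F_s$ the \emph{limit function} of the shrinker, and use the notation \eqref{notation} for it.

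\begin{lemma}\label{limit}
The function $G$ is locally Lipschitz, belongs to $W^{2,2}_{\loc}$, and satisfies $G\circ\Phi_t=e^{2t}G$. Almost everywhere,
\[
 |Z|\le|V|,\qquad \langle Z,V\rangle=2G,\qquad \langle K,V\rangle=0,\qquad 0\le P\le I .
\]
\end{lemma}

\begin{proof}
Since $\Phi_s$ preserves $V$, we have $dF_s=g_s(V,\cdot)$. These forms converge pointwise, have norm at most $|V|$, and vanish on $JV$. Hence $G$ is locally Lipschitz and $dF_s\to dG$ almost everywhere, which gives $|Z|\le|V|$ and $\langle K,V\rangle=0$. The relation $F_s\circ\Phi_t=e^{2t}F_{s+t}$ gives $G\circ\Phi_t=e^{2t}G$, and so $\langle Z,V\rangle=2G$.

Pulling back \eqref{soliton} gives $\D F_s=\omega_s+\frac12\partial_s\omega_s$. Therefore
\[
 \D\int_j^{j+1}F_s\,ds=\int_j^{j+1}\omega_s\,ds+\tfrac12(\omega_{j+1}-\omega_j).
\]
Let $j\to\infty$. By dominated convergence, $\D G=\lim\omega_s$ as distributions, and this form lies between $0$ and $\omega$. In particular $\Delta G$ is bounded, so $G\in W^{2,2}_{\loc}$ by (A), and $0\le P\le I$.
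\end{proof}

\begin{lemma}\label{eikonal}
Almost everywhere, $\Ric(Z)=0$ and $|Z|^2=2G$.
\end{lemma}

\begin{proof}
Let $Y=e^{-f}G\Ric(Z)$. The tensor $\Ric$ commutes with $J$, so it is orthogonal to $Q$. Since $e^{-f}\Ric$ is divergence-free,
\[
 \Div Y=e^{-f}\bigl(\Ric(Z,Z)+G\langle\Ric,P\rangle\bigr),
\]
and both terms are nonnegative. Also $|\langle Y,V\rangle|\le e^{-f}GR|V|^2\le4f^3e^{-f}$. Lemma~\ref{stokes} gives $\Ric(Z,Z)=0$, and hence $\Ric(Z)=0$.

By \eqref{soliton}, this means $\nabla_ZV=Z$. The gradient of the identity $\langle Z,V\rangle=2G$ is $\nabla_VZ+\nabla_ZV=2Z$. Hence $[V,Z]=0$ as a distribution, so each $\Phi_s$ preserves $Z$. For each $s$ we therefore have, almost everywhere,
\[
 dF_s(Z)=e^{-2s}\bigl(df(Z)\bigr)\circ\Phi_s=2e^{-2s}G\circ\Phi_s=2G .
\]
Letting $s\to\infty$ through the integers gives $|Z|^2=2G$.
\end{proof}

The next proposition is the main step.

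\begin{proposition}\label{key}
The function $G$ is smooth, and $|Z|^2=2G$, $Q=0$ and $P^2=P$ hold everywhere.
\end{proposition}

\begin{proof}
Let $Y=Z+\nabla_KK$. Differentiate $\langle K,V\rangle=0$ in the direction $K$. Since $\Ric(K)=J\Ric(Z)=0$, we get, almost everywhere,
\[
 \langle\nabla_KK,V\rangle=-\Hess f(K,K)=-|K|^2=-2G=-\langle Z,V\rangle .
\]
Thus $\langle Y,V\rangle=0$. By Lemma~\ref{yano},
\[
 \Div Y=|Q|^2+\tr(P-P^2),
\]
and $P-P^2\ge0$ because $0\le P\le I$. Lemma~\ref{stokes} now gives $Q=0$ and $P^2=P$ almost everywhere. The components of $Z^{1,0}$ in holomorphic coordinates are then weak solutions of the Cauchy--Riemann equations, so they are holomorphic. Hence $G$ is smooth, and the three identities hold everywhere by continuity.
\end{proof}

The compactness of the second factor comes from the following lemma.

\begin{lemma}\label{nonzero}
If $X$ is noncompact, then $G\not\equiv0$.
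\end{lemma}

\begin{proof}
Put $c=2n+1$ and $S=\{R\le c\}$. Then $\Delta f=2n-R\le c\,\mathbf 1_S-1$. For every regular value $a$ of $f$, the divergence theorem gives
\[
 0\le\int_{\{f\le a\}}\Delta f\le c\Vol(S)-\Vol\{f\le a\}.
\]
By (B), $S$ has infinite volume, so it is noncompact.

Since $V(R)=2\Ric(V,V)\ge0$, the closed noncompact sets $S_s=\Phi_{-s}(S)$, $s\ge0$, decrease with $s$ and are preserved by the backward flow. As $f$ is proper, each $S_s$ contains a point with $f>c$. The backward orbit of that point reaches $\{f=c\}$, because $V(f)=2f-R\ge c$ on $S\cap\{f\ge c\}$.

The nested compact sets $S_s\cap\{f=c\}$ are thus nonempty, and have a common point $x$. Then $R(\Phi_sx)\le c$ for all $s\ge0$, and \eqref{monotone} gives
\[
 G(x)=f(x)-\int_0^\infty e^{-2s}R(\Phi_sx)\,ds\ge\frac c2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $X$ is simply connected. By Proposition~\ref{key} and Lemma~\ref{split}, $X=\C^k\times N$ with $G=|z|^2/2$. Since $Z(f)=2G=Z(G)$, the function $f-G$ is constant along the curves $t\mapsto(e^tz,y)$. Hence
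\[
 f(z,y)=\tfrac12|z|^2+f_N(y),\qquad f_N:=f(0,\cdot).
\]
So $\C^k$ is the Gaussian shrinker, and $(N,f_N)$ is a normalized K\"ahler--Ricci shrinker with $\Ric\ge0$. The flow $\Phi_s$ restricts on $\{0\}\times N$ to the flow of $\nabla f_N$. The limit function of $N$ is therefore $G|_{\{0\}\times N}=0$, and $N$ is compact by Lemma~\ref{nonzero}.

In general, apply this to the universal cover $\widetilde X=\C^k\times N$, with the lifted shrinker structure. The deck group $\Gamma$ preserves that structure, so it preserves the limit function and its zero set $\{0\}\times N$. Thus $\Gamma$ acts freely and properly discontinuously on the compact manifold $N$, preserving its K\"ahler structure and $f_N$. It follows that $\Gamma$ is finite and that $N$ and $N/\Gamma$ are compact K\"ahler--Ricci shrinkers. Both have $c_1>0$ by \eqref{soliton}, so (D) gives
\[
 1=\chi(\mathcal O_N)=|\Gamma|\,\chi(\mathcal O_{N/\Gamma})=|\Gamma| .
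\]
If $N$ is a point, $|\Gamma|=1$ already follows from freeness. Hence $X=\widetilde X=\C^k\times N$.
\end{proof}

\end{document}
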